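\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,bm}
\newcommand{\tr}{\mathrm{Tr}\,}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\var}{\mathrm{Var}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ii}{\mathbf i}
\newcommand{\Rh}{\hat{\bf R}_N}
\newcommand{\um}{\underline m}
\newcommand{\mm}{\mathfrak m}
\newcommand{\bb}{\mathfrak b}
\newcommand{\cI}{\mathcal I}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\ba}{{\bf a}}
\newcommand{\bd}{{\bf d}}
\newcommand{\bh}{{\bf h}}
\newcommand{\bn}{{\bf n}}
\newcommand{\bZ}{{\bf Z}}
\newcommand{\bB}{{\bf B}}
\newcommand{\bJ}{{\bf J}}
\newcommand{\brho}{\bm\rho}
\newcommand{\toD}{\xrightarrow{\mathcal D}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
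\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\begin{document}
\title{Efficient Estimation of Population Eigenvalues in Sample Covariance Matrix Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This article determines the best accuracy with which population eigenvalues of large multiplicity can be estimated from real or complex Gaussian observations, when the eigenvectors are unknown and the sample size is proportional to the dimension. No separability condition is imposed, and the multiplicities may be known or unknown. In both cases we construct an estimator, find its limiting distribution, and prove a matching local minimax bound over all estimators. The limiting Fisher information is a Dirichlet energy. Under separability it has a closed form, and one explicit correction of Mestre's estimator strictly lowers the variance for every eigenvalue, as soon as there are at least two.
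\end{abstract}

\section{Introduction}

Many questions in array processing, wireless communications and multivariate statistics reduce to recovering the spectrum of an $N\times N$ covariance matrix ${\bf R}_N$ from $M$ independent observations. When $M$ and $N$ are comparable, the eigenvalues of the sample covariance matrix $\Rh$ are not consistent estimates. A standard model for this situation gives ${\bf R}_N$ a fixed number $L$ of distinct eigenvalues, each of multiplicity proportional to $N$.

Mestre \cite{MES08b} found a consistent estimator under a \emph{separability} condition, which requires the sample eigenvalues to form $L$ disjoint clusters. Yao, Couillet, Najim and Debbah \cite{YCND} proved a central limit theorem (CLT) for it, at rate $M$, for complex Gaussian data. Moment methods do not need separability. Rao, Mingo, Speicher and Edelman \cite{RMSE} maximize the Gaussian approximation to the likelihood of finitely many traces. Bai, Chen and Yao \cite{BCY} and Yao, Kammoun and Najim \cite{YKN} estimate eigenvalues and multiplicities jointly, with a CLT at the same rate. Li and Yao \cite{LY} use moments cluster by cluster, and Deitmar \cite{DEI} treats smooth functionals of a general spectrum.

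These works leave open how small the limiting variance can be. The obstacle is that the density of the sample eigenvalues contains a spherical integral of full rank. Onatski, Moreira and Hallin \cite{OMH} analyzed the likelihood ratio for low-rank perturbations of the identity. For a general population spectrum, Dobriban \cite{DOB} avoided the likelihood and found the best test \emph{among linear spectral statistics}. A Cram\'er--Rao bound with an unspecified constant is given in \cite{CGKV}, for a different model in which the population eigenvalues are drawn independently. We know of no sharp lower bound for the model of \cite{MES08b,YCND,YKN}.

The purpose of this article is to find this bound and to attain it, for every ratio $N/M$ and every configuration of eigenvalues. With known multiplicities, our estimator satisfies a CLT whose covariance $\bJ^{-1}$ is optimal among all estimators. With unknown multiplicities, the optimal limit law also reflects the fact that multiplicities are integers, and a second estimator attains it. For $L\ge2$, the estimators of \cite{MES08b} and of \cite{BCY,YKN} are strictly suboptimal. The main step is to show that the log-likelihood ratio of the sample eigenvalues is asymptotically a linear spectral statistic. We do this without evaluating any spherical integral.

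Several ingredients come from earlier work. The Gaussian criterion built on traces is that of \cite{RMSE}, and optimizing over linear statistics is the idea of \cite{DOB}. The domain $D$ below is Biane's \cite{BIA}. Writing the variance of a linear statistic as a Dirichlet energy is familiar from the Gaussian free field description of spectral fluctuations \cite{BOR}. The treatment of the integer parameters follows the classical theory of Pitman estimators \cite{GS}.

The article is organized as follows. Section \ref{sec:model} presents the model and the estimators. The limit theorems and the lower bounds are in Section \ref{sec:main}. Section \ref{sec:cov} estimates the limiting covariance, Section \ref{sec:comp} compares with earlier estimators, and Section \ref{sec:concl} concludes. Three technical proofs are given in the appendices.

\section{Estimation of the population eigenvalues}\label{sec:model}

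\subsection{Notations}
Vectors and matrices are in bold, $\ii=\sqrt{-1}$, and $\delta_x$ is the Dirac mass. We write $\C^+$ for the upper half-plane and $E^+=E\cap\C^+$. Unless stated otherwise, $\oint$ is taken over a large counterclockwise circle. The letter $C$ denotes positive constants independent of $N,M$. We denote by $\cP$ the real polynomials vanishing at $0$, and by $\cP_q$ those of degree at most $q$. For $f\in\cP$ we set $G_f=\tr f(\Rh)$ and $\bar G_f=G_f-\E G_f$.

\subsection{Matrix model}
Let ${\bf X}_N$ be an $N\times M$ matrix of independent centered Gaussian variables with $\E|X_{ij}|^2=1$, either real ($\beta=1$) or circular complex ($\beta=2$). Let ${\bf R}_N$ be positive definite over the same field, with unknown eigenvectors. We observe ${\bf Y}_N={\bf R}_N^{1/2}{\bf X}_N$, and $\Rh=M^{-1}{\bf Y}_N{\bf Y}_N^H$ has eigenvalues $\hat\lambda_1\le\dots\le\hat\lambda_N$. Their law depends only on the eigenvalues of ${\bf R}_N$.

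{\bf Assumption (A1).} The matrix ${\bf R}_N$ has $L$ distinct eigenvalues, listed increasingly in $\brho_N$, with multiplicities ${\bf N}=(N_1,\dots,N_L)$. As $M\to\infty$,
\[
\theta_N=(\brho_N,{\bf N}/M)\to\theta=(\brho,{\bf c}),\qquad 0<\rho_1<\dots<\rho_L,\quad c_k\in(0,\infty).
\]
We put $\nu=\sum_kc_k\delta_{\rho_k}$.

\subsection{Limiting spectrum and linear statistics}\label{sec:prelim}
The likelihood analysis holds in a wider setting. For a finite measure $\nu$ of mass $c>0$ with compact support in $(0,\infty)$, let
\[
\psi(w)=w+w\int\frac{t\,\nu(dt)}{w-t},\qquad D=\Big\{w\in\C:\ \int\frac{t^2\,\nu(dt)}{|w-t|^2}>1\Big\}.
\]

{\bf Assumption (B).} The eigenvalues $r_1,\dots,r_N$ of ${\bf R}_N$ lie in a fixed compact set $K\subset D\cap(0,\infty)$, and $\nu_N=M^{-1}\sum_j\delta_{r_j}\to\nu$ weakly.

The open set $D$ contains every atom of $\nu$, so (A1) implies (B) for large $M$. We recall some facts from \cite{SC95,BIA}. One has $D=\{\xi+\ii y:|y|<\mathsf y(\xi)\}$ for a continuous function $\mathsf y$. Every component of $D$ meets $\mathrm{supp}\,\nu$, so there are finitely many. The curve $\gamma=(\partial D)^+$ is a finite union of analytic arcs. Let $\um$ be the limiting Stieltjes transform of the spectrum of $M^{-1}{\bf Y}_N^H{\bf Y}_N$. Then $w(z)=-1/\um(z)$ maps $\C^+$ conformally onto $\C^+\setminus\overline D$, with inverse $\psi$, and extends to a homeomorphism of the closures. The nonzero sample eigenvalues, each given mass $1/M$, have limiting density $\pi^{-1}\Im w(x)/|w(x)|^2$ with support $\cS=\psi(\overline\gamma)$.

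At a real point $\xi_0\in\partial D$ we have $\psi'(\xi_0)=0$ and $\psi'''(\xi_0)<0$. Since $\Im\psi=0$ on $\gamma$, this curve meets the real axis at an angle $\pi/2$ or $\pi/3$. If $\xi_0\neq0$, then $x_0=\psi(\xi_0)>0$, and the density is of order $|x-x_0|^{1/2}$ or $|x-x_0|^{1/3}$ on at least one side of $x_0$. The case $\xi_0=0$ occurs exactly when $c=1$. Then $\psi''(0)\ne0$ and the density is of order $x^{-1/2}$. Hence the limiting measure $\mu$ of the nonzero singular values of $M^{-1/2}{\bf Y}_N$ has no atom and satisfies
\begin{equation}\label{eq:mass}
\liminf_{\eta\downarrow0}\ \eta^{-3/2}\mu\big((s-\eta,s+\eta)\big)>0\qquad\text{for all }s\in\sqrt\cS .
\end{equation}

For $f\in\cP$, write $f\circ\psi=f_++f_-$, where $f_+$ is a polynomial and $f_-(\infty)=0$. Note that $\deg f_+=\deg f$. Define
\begin{gather*}
\mm_\nu(f)=\frac1{2\pi\ii}\oint f(\psi)\,\psi'\,\frac{dw}w,\qquad
\bb(f)=\frac{2/\beta-1}{4\pi\ii}\oint f(\psi)\frac{\psi''}{\psi'}\,dw,\\
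V(f,g)=\frac1{2\pi\ii}\oint f_+'\,g(\psi)\,dw .
\end{gather*}

\begin{proposition}\label{prop:BS}
Assume (B).

(a) \cite{BS04} The variables $G_f-M\mm_{\nu_N}(f)$, $f\in\cP$, converge jointly to Gaussian variables with means $\bb(f)$ and covariances $\frac2\beta V(f,g)$. Means and covariances converge as well.

(b) Let ${\bf R}_N=\diag(r_j)$ be replaced by $\diag(r_j+t\dot r_j)$, where $\sum_j|\dot r_j|=O(1)$. Then, in $L^2$,
\begin{equation}\label{eq:shift}
\frac{dG_f}{dt}\Big|_{t=0}-\sum_j\dot r_jf_+'(r_j)\to0 .
\end{equation}
\end{proposition}
\begin{IEEEproof}
Part (a) is \cite[Theorem 1.1]{BS04} after the substitution $z=\psi(w)$. The Poincar\'e inequality bounds the fourth moments of $\bar G_f$, which gives uniform integrability.

In (b), the derivative equals $\sum_j\dot r_jr_j^{-1}[\Rh f'(\Rh)]_{jj}$. Take any sequence of indices along which $r_j\to r$. By the Schur complement formula, $[(\Rh-z)^{-1}]_{jj}\to-1/(z(1+r\um(z)))$ in probability for $z\in\C^+$. Since $\|\Rh\|$ has bounded moments,
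\[
[\Rh f'(\Rh)]_{jj}\to\frac1{2\pi\ii}\oint(f\circ\psi)'(w)\frac{w\,dw}{w-r}=rf_+'(r)
\]
in $L^2$. By compactness of $K$, this approximation is uniform in $j$.
\end{IEEEproof}

\subsection{The estimators}\label{sec:est}
Assume (A1) and let
\[
q=q_M=\max\big(2L-1,\lfloor\sqrt{\log M}\rfloor\big),\qquad {\bf T}=(M^{-1}\tr\Rh^j)_{1\le j\le q}.
\]
Evaluating $\mm_\nu$, $\bb$ and $V$ on $x,\dots,x^q$ gives two vectors $\mm(\theta)$, $\bb(\theta)$ and a matrix ${\bf V}(\theta)$. Their entries are polynomials in the moments $\alpha_j=\sum_kc_k\rho_k^j$. Let ${\bf A}(\theta)$ be the Jacobian matrix of $\mm$.

The difference $\mm_j-\alpha_j$ is a polynomial in $\alpha_1,\dots,\alpha_{j-1}$. Moreover, $\theta\mapsto(\alpha_0,\dots,\alpha_{2L-1})$ is injective with invertible differential. Hence, with probability tending to one, the equations $\sum_kc_k=N/M$ and $\mm_j(\theta)=T_j$, $j\le2L-1$, have a unique solution $\check\theta=(\check\brho,\check{\bf c})$, and $\check\theta-\theta_N=O_P(M^{-1})$. This is the moment estimator of \cite{BCY,YKN}. If there is no solution, all our estimators are set to zero. Otherwise let
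\[
\mathcal L(\vartheta)=\exp\Big(-\frac\beta4\,{\bf e}(\vartheta)^T{\bf V}(\check\theta)^{-1}{\bf e}(\vartheta)\Big),\quad
{\bf e}(\vartheta)=M\big[{\bf T}-\mm(\check\theta)-{\bf A}(\check\theta)(\vartheta-\check\theta)\big]-\bb(\check\theta).
\]
For known and for unknown multiplicities we use, respectively,
\begin{equation}\label{eq:estimators}
\hat\brho^\star=\arg\max_{{\bf x}\in\R^L}\mathcal L({\bf x},{\bf N}/M),\qquad
\hat\brho^\dagger=\frac{\sum_{{\bf N}'}\int_{\R^L}{\bf x}\,\mathcal L({\bf x},{\bf N}'/M)\,d{\bf x}}{\sum_{{\bf N}'}\int_{\R^L}\mathcal L({\bf x},{\bf N}'/M)\,d{\bf x}} .
\end{equation}
The sums run over all ${\bf N}'\in\mathbb Z^L$ whose entries add up to $N$. The function $\mathcal L$ is Gaussian, so the maximizer and the integrals are explicit.

\section{Fluctuations and optimality of the estimators}\label{sec:main}

\subsection{The limiting information}
Let $\mathbb H$ be the completion of $C_c^\infty(\C^+)$ for the inner product
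\[
\langle u,v\rangle=\frac1\pi\int_{\C^+}\nabla u\cdot\nabla v .
\]
For $r\in D\cap\R$, put $P_r(w)=\Im w/|w-r|^2$. Let $Q_r$ be the continuous function that equals $P_r$ on $\C^+\setminus D$, is harmonic in $D^+$, and vanishes on $\R$. For a signed measure $\tau$ with compact support in $D\cap\R$, set $Q_\tau=\int Q_r\,\tau(dr)$, and likewise $P_\tau$. Define $\cK(r,s)=\langle Q_r,Q_s\rangle$.

Under (A1), a local change of the parameter is $\theta_N+\bd/M$. Here $\bd=(\bh,\bn)$ belongs to $\cE_0=\{(\bh,\bn)\in\R^{2L}:\sum_kn_k=0\}$. Let $\cE\subset\cE_0$ be the subspace on which $\sum_{k:\rho_k\in D'}n_k=0$ for every component $D'$ of $D$. Let $\Lambda$ be the lattice of integer vectors $\bn$ with this property. For $\bd\in\cE$ put
\[
\tau_\bd=\sum_kc_kh_k\delta_{\rho_k}+\sum_{k<L}\bar n_k{\bf 1}_{[\rho_k,\rho_{k+1}]}(r)\,dr,\qquad\bar n_k=\sum_{j>k}n_j .
\]
This measure is supported in $D$. The \emph{information form} on $\cE$ and the matrix of its restriction to $\bn=0$ are
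\begin{equation}\label{eq:info}
\cI(\bd)=\frac\beta2\|Q_{\tau_\bd}\|^2,\qquad J_{k\ell}=\frac\beta2\,c_kc_\ell\,\cK(\rho_k,\rho_\ell).
\end{equation}

The next proposition relates these objects to linear statistics. For $f\in\cP$, let $u_f=\Im f_+$ on $D^+$ and $u_f=-\Im f_-$ on $\C^+\setminus D$. Let $\cH$ be the closure of $\{u_f\}$ in $\mathbb H$, and $\Pi_q$ the orthogonal projection onto $\{u_f:f\in\cP_q\}$.

\begin{proposition}\label{prop:dir}
Assume $\mathrm{supp}\,\nu\subset D$.

(a) The map $r\mapsto Q_r$ is continuous from $D\cap\R$ to $\cH$, and
\[
V(f,g)=\langle u_f,u_g\rangle,\qquad f_+'(r)=\langle Q_r,u_f\rangle,\qquad\cK(r,s)=\partial_yQ_s(r).
\]

(b) Let $\nu_j\to\nu$ and $\tau_j\to\tau$ weakly, all supports lying in a compact set $K\subset D\cap(0,\infty)$. For large $j$, $K$ lies in the domain attached to $\nu_j$. If $Q_{\tau_j}$ is computed in that domain, then $\limsup_j\|Q_{\tau_j}\|\le\|Q_\tau\|$.

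(c) Under (A1), let $\cI_q(\vartheta;\bd)=\frac\beta2\bd^T{\bf A}^T{\bf V}^{-1}{\bf A}\bd$, computed at $\vartheta$ with any number $q\ge2L-1$ of moments. This form is positive definite on $\cE_0$ and nondecreasing in $q$. As $(q,\vartheta)\to(\infty,\theta)$, it tends to $\cI(\bd)$ for $\bd\in\cE$, and to $+\infty$ for $\bd\in\cE_0\setminus\cE$.
\end{proposition}
The proof is in Appendix \ref{app:dir}. In particular, $\cI$ and $\bJ$ are positive definite.

\begin{remark}
If $r$ and $s$ lie in different components of $D$, then $\cK(r,s)=(r-s)^{-2}$. Otherwise, let $\phi$ be the Riemann map of their component onto the unit disc with $\phi(s)=0<\phi'(s)$. In that component $Q_s$ is the imaginary part of $\phi'(s)(\phi+1/\phi)-(w-s)^{-1}$, and $\cK(r,s)$ is the derivative of this function at $w=r$.
\end{remark}

\subsection{The limit theorems}
Let $\Delta$ be a centered Gaussian linear form on $\cE$ with $\var\,\Delta(\bd)=\cI(\bd)$. Set
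\begin{equation}\label{eq:zeta}
\mathsf L(\bd)=e^{\Delta(\bd)-\cI(\bd)/2},\qquad
\bm\zeta=\frac{\sum_{\bn\in\Lambda}\int\bh\,\mathsf L(\bh,\bn)\,d\bh}{\sum_{\bn\in\Lambda}\int\mathsf L(\bh,\bn)\,d\bh}.
\end{equation}
If $D$ has $L$ components, then $\Lambda=\{0\}$ and $\bm\zeta\sim\mathcal N_L(0,\bJ^{-1})$.

\begin{theorem}\label{th:CLT}
Under (A1) alone,
\[
M(\hat\brho^\star-\brho_N)\toD\mathcal N_L(0,\bJ^{-1}),\qquad M(\hat\brho^\dagger-\brho_N)\toD\bm\zeta .
\]
\end{theorem}

Let $\mathcal R_N^\dagger(B)$ be the set of covariance matrices, with arbitrary eigenvectors, whose $L$ distinct eigenvalues $\brho'$ and multiplicities ${\bf N}'$ satisfy $M\|\brho'-\brho_N\|\le B$ and $\|{\bf N}'-{\bf N}\|\le B$. Let $\mathcal R_N^\star(B)$ be the subset where ${\bf N}'={\bf N}$.

\begin{theorem}\label{th:lower}
Assume (A1), and let $\hat\brho$ be any sequence of measurable functions of ${\bf Y}_N$.

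(a) Let $\mathsf l\ge0$ have closed, convex, symmetric sublevel sets, and let ${\bf x}\sim\mathcal N_L(0,\bJ^{-1})$. Then
\[
\lim_{B\to\infty}\liminf_{M\to\infty}\sup_{\mathcal R_N^\star(B)}\E\,\mathsf l\big(M(\hat\brho-\brho')\big)\ge\E\,\mathsf l({\bf x}).
\]

(b) For every $\ba\in\R^L$,
\[
\lim_{B\to\infty}\liminf_{M\to\infty}\sup_{\mathcal R_N^\dagger(B)}\E\min\big\{B,\,(M\ba^T(\hat\brho-\brho'))^2\big\}\ge\E(\ba^T\bm\zeta)^2 .
\]
\end{theorem}

Theorem \ref{th:CLT} applies along every sequence in these neighborhoods. So $\hat\brho^\star$ attains (a) for bounded continuous losses, and $\hat\brho^\dagger$ attains (b). The lower bounds rest on the following expansion.

\begin{theorem}\label{th:LAN}
Let ${\bf R}_N$ satisfy (B). Let ${\bf R}_N'$ have eigenvalues $r_j'$ such that the segment from $r_j$ to $r_j'$ lies in $K$ and $\sum_j|r_j'-r_j|=O(1)$. Suppose that $\sum_j\int_{r_j}^{r_j'}g(r)\,dr\to\int g\,d\tau$ for every continuous $g$. Let $p_N,p_N'$ be the densities of the nonzero sample eigenvalues in the two models, and define $f_q\in\cP_q$ by $u_{f_q}=\frac\beta2\Pi_qQ_\tau$. Then, under ${\bf R}_N$, for every $\eta>0$,
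\[
\lim_{q\to\infty}\limsup_{M\to\infty}\ \mathbb P\Big(\Big|\log\frac{p_N'}{p_N}-\bar G_{f_q}+\frac\beta4\|Q_\tau\|^2\Big|>\eta\Big)=0 .
\]
\end{theorem}

\begin{remark}
The log-likelihood ratio is thus asymptotically Gaussian with variance $\frac\beta2\|Q_\tau\|^2$. For $\nu=c\delta_1$ one finds $\cK(r,s)=c/(c-(r-1)(s-1))^2$. A single spike $1+h$ then gives the variance $-\frac\beta2\log(1-h^2/c)$, in agreement with \cite{OMH}. For general $\nu$, the Neyman--Pearson lemma shows that, against these alternatives and for Gaussian data, the best power among linear statistics, studied in \cite{DOB}, is the best asymptotic power among all tests based on the eigenvalues.
\end{remark}

\subsection{Proof of Theorem \ref{th:LAN}}
The proof has three steps:
\begin{enumerate}
\item[(i)] bound the Fisher information of the sample eigenvalues from above;
\item[(ii)] deduce that the score is close to a linear statistic;
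\item[(iii)] integrate the score along a path from ${\bf R}_N$ to ${\bf R}_N'$.
\end{enumerate}
Step (i) is the following lemma, which is the heart of the article.

\begin{lemma}\label{lem:score}
Assume (B). Let $\sum_j|\dot r_j|=O(1)$ and $\sum_j\dot r_j\delta_{r_j}\to\tau$ weakly. Let $\ell_N$ be the score at $t=0$ of the law of the sample eigenvalues in the model $\diag(r_j+t\dot r_j)$. Then
\[
\limsup_{M\to\infty}\E\ell_N^2\le\frac\beta2\|Q_\tau\|^2 .
\]
\end{lemma}

Its proof, in Appendix \ref{app:score}, splits off a small white noise from the data. After averaging over this noise, \emph{any} statistic has a gradient that looks like the gradient of a linear statistic. The next lemma, proved in Appendix \ref{app:grad}, makes this precise.

\begin{lemma}\label{lem:grad}
Let $\epsilon,\omega>0$, and let $F$ be a bounded measurable function of the singular values of an $N\times M$ matrix. Let $\Psi(\bZ)$ and $\sigma^2(\bZ)$ be the mean and variance of $F(\bZ+\sqrt{\epsilon/M}\,{\bf X}_N)$. Suppose that $\bZ$ has distinct positive singular values $s_i$, $i\le N\wedge M$, with singular vectors ${\bf u}_i,{\bf v}_i$. Then
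\[
d\Psi(\bZ)[\bB]=\sum_ig_i\,\Re({\bf u}_i^H\bB{\bf v}_i),\qquad\text{with}\quad\sum_ig_i^2\le\beta M\sigma^2/\epsilon .
\]
Suppose also that an interval $I$ with $|I|^2\le\omega\epsilon/32$ contains at least $\omega M$ of the $s_i$. Then for $M\ge M_0$ there is a polynomial $\varphi_I$ such that
\[
\sup_I\big(|\varphi_I|+|\varphi_I'|\big)\le C\sigma,\qquad\max_{i:s_i\in I}|g_i-\varphi_I(s_i)|\le C\sigma/M .
\]
The constants $C$ and $M_0$ depend only on $\epsilon$ and $\omega$.
\end{lemma}

We turn to step (ii). By \eqref{eq:shift} and Proposition \ref{prop:dir}(a), $\E[\ell_N\bar G_f]=\frac d{dt}\E G_f\to\langle Q_\tau,u_f\rangle$. Also $\E\bar G_f^2\to\frac2\beta\|u_f\|^2$. Expanding the square and using Lemma \ref{lem:score} gives
\begin{equation}\label{eq:approx}
\limsup_{M\to\infty}\E(\ell_N-\bar G_f)^2\le\frac\beta2\Big\|Q_\tau-\frac2\beta u_f\Big\|^2 .
\end{equation}

For step (iii), put $r_j(t)=(1-t)r_j+tr_j'$. Let $p_t$, $\E_t$ and $\ell_t=\partial_t\log p_t$ refer to the model $\diag(r_j(t))$. The ratio $p_t/p_0$ is positive and smooth in $t$, since $p_t$ is, up to a fixed Jacobian, a Haar average of Gaussian densities. Set
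\[
W_t=\sum_j(r_j'-r_j)Q_{r_j(t)} .
\]
These vectors are uniformly bounded in $\cH$, and $\int_0^1W_t\,dt\to Q_\tau$. Fix $q$, define $f^t\in\cP_q$ by $u_{f^t}=\frac\beta2\Pi_qW_t$, and let $g_t=G_{f^t}-\E_tG_{f^t}$.

From any sequence of times $t_N$ we can extract a subsequence along which the measures $\sum_j(r_j'-r_j)\delta_{r_j(t_N)}$ converge. Thus \eqref{eq:approx} yields
\[
\limsup_{M\to\infty}\sup_t\E_t(\ell_t-g_t)^2\le C\eta_q^2,\qquad\eta_q=\sup_{r\in K}\|Q_r-\Pi_qQ_r\| .
\]
Here $C$ does not depend on $q$, and $\eta_q\to0$ because $\{Q_r:r\in K\}$ is compact in $\cH$. In the same way \eqref{eq:shift} gives, uniformly in $t$,
\[
\E_tG_{f^t}-\E_0G_{f^t}=\frac\beta2\int_0^t\langle\Pi_qW_t,W_s\rangle\,ds+o(1).
\]
It follows that $\limsup_M\sup_t\E_0g_t^2\le C$, again with $C$ independent of $q$, and that under $p_0$
\[
\Gamma:=\int_0^1g_t\,dt=\bar G_{f_q}-\frac\beta4\|\Pi_qQ_\tau\|^2+o_P(1).
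\]
Now
\[
\partial_t\big(p_te^{-\int_0^tg_sds}\big)=(\ell_t-g_t)\,p_t\,e^{-\int_0^tg_sds}.
\]
Integrate this identity over $t\in[0,1]$ and over the event $\mathcal A=\{\int_0^1|g_t|dt\le B\}$. We obtain
\[
\limsup_{M\to\infty}\E_0\Big[{\bf 1}_{\mathcal A}\Big|\frac{p_1}{p_0}e^{-\Gamma}-1\Big|\Big]\le Ce^B\eta_q,\qquad\limsup_{M\to\infty}\mathbb P_0(\mathcal A^c)\le C/B .
\]
Letting $q\to\infty$ and then $B\to\infty$ proves the theorem. \hfill\IEEEQED

\subsection{Proof of Theorem \ref{th:lower}}
The supremum over the eigenvectors is at least the average over Haar-distributed eigenvectors. In the resulting mixture, the law of ${\bf Y}_N$ is invariant under left and right rotations. The likelihood ratios of ${\bf Y}_N$ are therefore those of its singular values.

Consider the parameter $\theta_N+\bd/M$ with $\bd\in\R^L\times\Lambda$, and match the population eigenvalues in increasing order. All but a bounded number move by $O(1/M)$. The others move within a component of $D$. So Theorem \ref{th:LAN} applies with $\tau=\tau_\bd$. Together with Proposition \ref{prop:BS}(a), it shows that the likelihood ratios converge to $\mathsf L(\bd)$ in finite-dimensional distributions. For $\bn=0$ this is local asymptotic normality with information $\bJ$. Part (a) is then the H\'ajek--Le Cam minimax theorem \cite[Theorem 3.11.5]{VW}.

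For (b), take a prior with finite support in $\R^L\times\Lambda$. Projecting $M\ba^T(\hat\brho-\brho_N)$ onto the convex hull of the possible values of $\ba^T\bh$ shows that the truncation is irrelevant for large $B$. The Bayes risk is the expectation of a nonnegative continuous function of the likelihood ratios. By Fatou's lemma, its lower limit is at least the Bayes risk in the Gaussian shift experiment with likelihood $\mathsf L$.

In that experiment we argue as in \cite{GS}. Take the uniform prior on
\[
\mathcal G_m=\{\bd\in(m^{-1}\mathbb Z^L)\times\Lambda:\|\bd\|\le m\}.
\]
When the true value is $\bd_0$, the error of the posterior mean of $\bh$ is distributed as $\sum\bh\,\mathsf L(\bd)/\sum\mathsf L(\bd)$, with sums over $\mathcal G_m-\bd_0$. As $m\to\infty$, these Riemann sums converge almost surely to $\bm\zeta$, uniformly over $\|\bd_0\|\le m-\sqrt m$. Such points carry a prior mass tending to one. By Fatou's lemma, the lower limit of these Bayes risks is at least $\E(\ba^T\bm\zeta)^2$. \hfill\IEEEQED

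\subsection{Proof of Theorem \ref{th:CLT}}
We first control the growth of $q=q_M$, noting that $(Cq)^{2q}=M^{o(1)}$. In a neighborhood of $\theta$, the contour formulas bound $\mm$, $\bb$, ${\bf V}$ and their first two derivatives by $C^q$.

We also have $\|{\bf V}^{-1}\|\le C^q$ there. Indeed, $V(f,f)=\|u_f\|^2$ controls the $L^2$ norm of $f_+'$ on a fixed disc inside $D$. So the coefficients of $f_+'$ are at most $C^q\|u_f\|$. Since $f(z)=f_+(w(z))+O(1/z)$, Cauchy's formula on a fixed large circle gives a bound of the same form for the coefficients of $f$.

By Wick's formula, the means and covariances of $\tr\Rh^j$, $j\le q$, are sums of at most $(4q)^{2q}$ terms. Each term is an integer power $M^e$ times a product of moments of $\nu_N$, and this product is at most $C^q$. By the genus expansion, $e\le1$ for the means and $e\le0$ for the covariances. Proposition \ref{prop:BS}(a) identifies the sum of the terms with $e\ge0$. Hence $\bm\xi_N=M({\bf T}-\mm(\theta_N))-\bb(\theta_N)$ satisfies
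\begin{equation}\label{eq:wick}
\E\bm\xi_N=O(M^{-1/2}),\qquad\cov(\bm\xi_N)=\tfrac2\beta{\bf V}(\theta_N)+O(M^{-1/2}).
\end{equation}
Since $\check\theta-\theta_N=O_P(M^{-1})$, Taylor's formula now gives, uniformly in $\bd\in\cE_0$,
\begin{equation}\label{eq:quad}
\log\frac{\mathcal L(\theta_N+\bd/M)}{\mathcal L(\theta_N)}=\Delta_N(\bd)-\tfrac12\cI^N(\bd)+o_P(1)(\|\bd\|+\|\bd\|^2).
\end{equation}
Here $\cI^N=\cI_{q_M}(\theta_N;\cdot)$, and $\Delta_N(\bd)=\frac\beta2\bd^T{\bf A}^T{\bf V}^{-1}\bm\xi_N$ with ${\bf A},{\bf V}$ taken at $\theta_N$.

Let $\Delta_N^p$ be the same linear form built from a fixed number $p$ of moments. It is asymptotically centered Gaussian with variance $\cI_p(\theta;\cdot)$. By \eqref{eq:wick},
\[
\E\big(\Delta_N(\bd)-\Delta_N^p(\bd)\big)^2=\cI^N(\bd)-\cI_p(\theta_N;\bd)+o(1).
\]
For $\bd\in\cE$, Proposition \ref{prop:dir}(c) shows that this tends to zero as $M\to\infty$ and then $p\to\infty$. So the restriction of $(\Delta_N,\cI^N)$ to $\cE$ converges in distribution to $(\Delta,\cI)$. Maximizing \eqref{eq:quad} over $\bd=(\bh,0)$ proves the claim for $\hat\brho^\star$.

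For $\hat\brho^\dagger$, note that $\cI^N(\bd)\ge\cI_{2L-1}(\theta_N;\bd)\ge\|\bd\|^2/C$ on $\cE_0$. Expanding in an $\cI^N$-orthonormal basis and using \eqref{eq:wick} gives $\sup_\bd|\Delta_N(\bd)|/\cI^N(\bd)^{1/2}=O_P(1)$. Hence, with probability tending to one, the ratio in \eqref{eq:quad} is at most $O_P(1)\exp(-\cI^N(\bd)/4)$ for all $\bd$. If $\bn$ is an integer vector outside $\Lambda$, then $\cI^N(\bh,\bn)\to\infty$ for every $\bh$. By dominated convergence, these $\bn$ contribute $o_P(1)$ to the sums defining $M(\hat\brho^\dagger-\brho_N)$, once $\mathcal L$ is divided by $\mathcal L(\theta_N)$. The remaining ratio converges in distribution to $\bm\zeta$ by the continuous mapping theorem. \hfill\IEEEQED

\section{Estimation of the limiting covariance and of $L$}\label{sec:cov}
Confidence regions require an estimate of $\bJ$, and in practice $L$ may be unknown too. Let $\hat\bJ$ be the matrix of the form $\bh\mapsto\cI_{q_M}(\check\theta;(\bh,0))$. Let $\check\alpha_0=N/M$, and obtain $\check\alpha_1,\check\alpha_2,\dots$ by solving the triangular system $\mm_j=M^{-1}\tr\Rh^j$, which does not involve $L$. Let $\hat L$ be the least $l\ge1$ such that $\det(\check\alpha_{i+j})_{0\le i,j\le l}\le M^{-1/2}$.

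\begin{theorem}
Under (A1), $\hat\bJ\to\bJ$ in probability and $\mathbb P(\hat L=L)\to1$. In particular, the limit of $\hat\brho^\dagger$ is unchanged if $L$ is replaced by $\hat L$.
\end{theorem}
\begin{IEEEproof}
The first claim follows from Proposition \ref{prop:dir}(c). Each $\check\alpha_j$ is within $O_P(M^{-1})$ of the $j$th moment of $\nu_N$. The Hankel determinant of $\nu_N$ has a positive limit for $l<L$ and vanishes for $l=L$. This gives the second claim.
\end{IEEEproof}

\section{Performance compared with earlier estimators}\label{sec:comp}

\subsection{Mestre's estimator}
In this subsection $\beta=2$ and $\brho_N=\brho$, as in \cite{YCND}, and we add the separability condition.

{\bf Assumption (A2).} The set $\cS$ consists of $L$ disjoint intervals $\cS_1<\dots<\cS_L$.

Then $D$ has $L$ components $D_k\ni\rho_k$ with disjoint closures. Let $\mathcal N_k$ be the $k$th block of $N_k$ consecutive indices. Mestre's estimator is $\tilde\rho_k=\frac M{N_k}\sum_{m\in\mathcal N_k}(\hat\lambda_m-\hat\mu_m)$, where the $\hat\mu_m$ are the ordered eigenvalues of the matrix $\diag(\hat\lambda_i)-M^{-1}\big((\hat\lambda_i\hat\lambda_j)^{1/2}\big)_{i,j}$. The main theorem of \cite{YCND} states that $M(\tilde\brho-\brho)\toD\mathcal N_L(0,\bm\Theta)$, where
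\[
\Theta_{k\ell}=-\frac1{4\pi^2c_kc_\ell}\oint_{\mathcal C_k}\oint_{\mathcal C_\ell}\frac{\kappa(z_1,z_2)}{\um(z_1)\um(z_2)}\,dz_1dz_2,\qquad
\kappa=\frac{\um'(z_1)\um'(z_2)}{(\um(z_1)-\um(z_2))^2}-\frac1{(z_1-z_2)^2},
\]
and the contour $\mathcal C_k$ encloses $\cS_k$ only.

\begin{theorem}\label{th:mestre}
Assume (A1)--(A2).

(a) The information matrix is
\begin{equation}\label{eq:Jsep}
J_{kk}=\frac{c_k}{\rho_k^2}\Big(1-\sum_{\ell\ne k}\frac{c_\ell\rho_\ell^2}{(\rho_k-\rho_\ell)^2}\Big),\qquad J_{k\ell}=\frac{c_kc_\ell}{(\rho_k-\rho_\ell)^2}\quad(k\neq\ell).
\end{equation}

(b) The matrix $\bm\Theta-\bJ^{-1}$ is positive semidefinite, and its kernel is $\R{\bf c}$. Thus $\Theta_{kk}>(\bJ^{-1})_{kk}$ for every $k$ when $L\ge2$.

(c) Let $\tilde\bJ$ be \eqref{eq:Jsep} evaluated at $(\tilde\brho,{\bf N}/M)$. Put
\[
\Sigma_k=\frac1M\sum_{m\in\mathcal N_k}\hat\lambda_m,\qquad
\mathfrak s_k(\brho)=\frac{N_k}M\rho_k\Big(1+\sum_{\ell\ne k}\frac{N_\ell}M\frac{\rho_\ell}{\rho_k-\rho_\ell}\Big).
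\]
Then $\hat\brho=\tilde\brho+\tilde\bJ^{-1}\big(\tilde\rho_k^{-2}(\Sigma_k-\mathfrak s_k(\tilde\brho))\big)_{k\le L}$ satisfies $M(\hat\brho-\brho)\toD\mathcal N_L(0,\bJ^{-1})$.
\end{theorem}

The function $\mathfrak s_k$ is Lawley's classical bias formula \cite{LAW}, and it describes the limit of the cluster sums \cite{MES08}. Part (c) says that inverting it is efficient.

\begin{IEEEproof}
Since $\psi$ is real on $\partial D$, in $D_k$ we have $Q_{\rho_k}=\Im[\psi(w)/(c_k\rho_k^2)-(w-\rho_k)^{-1}]$. In the other components $Q_{\rho_k}=P_{\rho_k}$. So for real $r\in D_k$ and $\ell\ne k$,
\begin{equation}\label{eq:Ksep}
\cK(r,\rho_k)=\frac1{c_k\rho_k^2}\Big(1-\sum_{j\ne k}\frac{c_j\rho_j^2}{(r-\rho_j)^2}\Big),\qquad\cK(r,\rho_\ell)=\frac1{(r-\rho_\ell)^2}.
\end{equation}
This proves (a).

For polynomials $f,g$, integrate over $\bigcup_k\mathcal C_k$, oriented counterclockwise, or over its image under $w$. Then
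\begin{equation}\label{eq:runge}
V(f,g)=-\frac1{4\pi^2}\oint\oint f(z_1)g(z_2)\kappa\,dz_1dz_2,\qquad
f_+'(r)=\frac1{2\pi\ii}\oint\frac{f(\psi(w))}{(w-r)^2}\,dw .
\end{equation}
By Runge's theorem, $u_f\in\cH$ and the identities of Proposition \ref{prop:dir}(a) extend to real functions holomorphic near $\cS$.

Fix $\ba\in\R^L$, and consider the function equal to $(a_k/c_k)w(z)$ in a neighborhood of $\cS_k$ with $\cS_k$ removed. By Cauchy's formula, it is the sum of a function $f$ holomorphic near $\cS$ and a function holomorphic off $\cS$ that vanishes at infinity. The second summand contributes nothing to the integrals \eqref{eq:runge}, because $\kappa$ is holomorphic on $(\C\setminus\cS)^2$ and decays quadratically in each variable. Therefore
\[
\ba^T\bm\Theta\ba=\|u_f\|^2,\qquad\langle Q_r,u_f\rangle=a_k/c_k\quad\text{for all real }r\in D_k .
\]
The vectors $c_kQ_{\rho_k}$ have Gram matrix $\bJ$, and their inner products with $u_f$ are the $a_k$. Projecting $u_f$ onto their span gives $\ba^T\bm\Theta\ba\ge\ba^T\bJ^{-1}\ba$.

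Equality forces $u_f=\sum_\ell b_\ell Q_{\rho_\ell}$. Then $\sum_\ell b_\ell\cK(r,\rho_\ell)=a_k/c_k$ for all real $r\in D_k$. By \eqref{eq:Ksep}, $b_\ell/(c_\ell\rho_\ell^2)=a_k/c_k$ for all $k,\ell$, so $\ba\in\R{\bf c}$. Conversely, for $\ba={\bf c}$ we have $f(z)=z+\text{const}$, and both sides equal $\sum_kc_k\rho_k^2$. This proves (b).

For (c), let $f_k(z)=z$ near $\cS_k$ and $f_k=0$ near the other intervals. By exact separation \cite{BS99}, with probability tending to one, $M\Sigma_k$ is the sum of $f_k$ over the nonzero sample eigenvalues. Its centering is $M$ times the residue of $\frac12(\psi/w)^2$ at $\rho_k$, computed with $\nu_N$. This residue is $\mathfrak s_k(\brho)$. By the CLT for the Stieltjes transform on the contours $\mathcal C_k$ \cite[Lemma 1]{YCND}, the vector $M(\Sigma_k-\mathfrak s_k(\brho))_k$ is asymptotically centered Gaussian. Its covariance is
\[
V(f_k,f_\ell)=\frac1{2\pi\ii}\oint_{\partial D_\ell}(f_k)_+'\,\psi\,dw=c_\ell\rho_\ell^2(f_k)_+'(\rho_\ell)=\rho_k^2\rho_\ell^2J_{k\ell}.
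\]
Direct differentiation gives $\partial\mathfrak s_k/\partial\rho_\ell\to\rho_k^2J_{k\ell}$. As $\tilde\brho-\brho=O_P(M^{-1})$, Taylor's formula completes the proof.
\end{IEEEproof}

\subsection{The moment estimator}
We return to (A1) alone, with $\beta\in\{1,2\}$.

\begin{theorem}
If $L\ge2$ and $\ba\ne0$, the limiting variance of $M\ba^T(\check\brho-\brho_N)$ is strictly larger than $\E(\ba^T\bm\zeta)^2$.
\end{theorem}
\begin{IEEEproof}
By the delta method, this variance is $\frac2\beta\|u_f\|^2$ for a polynomial $f$ such that the derivative of $\mm_\nu(f)$ in every direction $\bd\in\cE_0$ is $\ba^T\bh$. By formula \eqref{eq:dm} below, $f_+$ is not constant and takes the same value at all the $\rho_k$. Hence $\deg f\ge2$.

Projecting $u_f$ onto $\{Q_{\tau_\bd}:\bd\in\cE\}$ gives
\[
\frac2\beta\|u_f\|^2\ge v_\ba:=\sup_{\bd\in\cE\setminus\{0\}}\frac{(\ba^T\bh)^2}{\cI(\bd)} .
\]
Equality would give $f_-(w)=\int(w-r)^{-1}\tau_\bd(dr)$ on $\C^+$ for some $\bd$. This is impossible: the right side is $O(1/\Im w)$, while $f_-$ has a pole of order $\deg f$ at $\rho_1$.

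Finally, $v_\ba$ is the constant risk of the maximum likelihood estimator over $\cE$ in the Gaussian shift experiment. It dominates the Bayes risks in the proof of Theorem \ref{th:lower}(b), so $v_\ba\ge\E(\ba^T\bm\zeta)^2$.
\end{IEEEproof}

\section{Conclusion}\label{sec:concl}
For Gaussian observations and finitely many distinct population eigenvalues, we have identified the local minimax risk and estimators that attain it, with or without separability and with or without knowledge of the multiplicities. The results are asymptotic. We have not studied the finite-sample choice of $q$, and the optimality statements do not cover non-Gaussian data.

\appendices

\section{Proof of Proposition \ref{prop:dir}}\label{app:dir}
\emph{Part (a).} The function $u_f$ is continuous across $\gamma$, because $f\circ\psi$ is real there. It vanishes on $\R$, and its gradient is bounded and $O(|w|^{-2})$. So $u_f\in\mathbb H$.

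For $v\in\mathbb H$, the Cauchy--Schwarz inequality on vertical segments gives
\begin{equation}\label{eq:trace}
\int_{D\cap\R}\frac{v(\xi+\ii\mathsf y(\xi))^2}{\mathsf y(\xi)}\,d\xi\le\pi\|v\|^2 .
\end{equation}
On $\gamma$ we have $|\psi'-1|\le1$. With $x=\psi(w)$ and $\xi=\Re w$, this gives $d\xi=\Re(1/\psi')\,dx\ge dx/2$. Hence the trace $v\mapsto v\circ w$ is bounded from $\mathbb H$ to $L^2(\cS)$.

The jump of the normal derivative of $u_f$ across $\gamma$ is the tangential derivative of $f\circ\psi$. Green's formula, first for $v\in C_c^\infty(\C^+)$ and then by density, gives
\begin{equation}\label{eq:green}
\langle v,u_f\rangle=\frac1\pi\int_\cS v(w(x))f'(x)\,dx .
\end{equation}
So $\cH^\perp$ consists of the functions with zero trace on $\gamma$. These are the limits of functions in $C_c^\infty(\C^+\setminus\gamma)$: cut off near $\R$ using Hardy's inequality, then use the smoothness of $\gamma$.

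Let $\chi$ be smooth, equal to $0$ near $\mathrm{supp}\,\tau$ and to $1$ outside a compact subset of $D$. By Dirichlet's principle, $Q_\tau$ is the projection of $\chi P_\tau$ onto $\cH$, and
\begin{equation}\label{eq:inf}
\|Q_\tau\|=\inf\big\{\|\chi P_\tau+\phi\|:\phi\in C_c^\infty(D^+)\big\}.
\end{equation}
In particular, $Q_r\in\cH$ depends continuously on $r$. Shrinking the contours onto $\partial D$, we get
\begin{align*}
V(f,g)&=-\frac1{2\pi\ii}\oint f_+\,d(g\circ\psi)=\frac1\pi\int_\cS\Im f_+(w(x))\,g'(x)\,dx,\\
f_+'(r)&=\frac1{2\pi\ii}\oint\frac{d(f\circ\psi)}{w-r}=\frac1\pi\int_\cS P_r(w(x))\,f'(x)\,dx .
\end{align*}
With \eqref{eq:green}, these are the first two identities. The second reads $\langle Q_r,u\rangle=\partial_yu(r)$ for $u=u_f$. It extends to $u\in\cH$, since odd reflections of elements of $\cH$ are harmonic in $D$. This gives the third.

\emph{Part (b).} The integral defining $D$ is jointly lower semicontinuous in $(w,\nu)$. So every compact subset of $D$ lies in the domain of $\nu_j$ for large $j$. Choose $\chi$ vanishing near $K$, and fix $\phi\in C_c^\infty(D^+)$. For large $j$, the function $\chi P_{\tau_j}+\phi$ is a competitor in \eqref{eq:inf} for $\nu_j$. It converges in $\mathbb H$ to $\chi P_\tau+\phi$, and the claim follows.

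\emph{Part (c).} If $\hat f'=f$, then $\mm_\nu(f)=\frac1{2\pi\ii}\oint\hat f(\psi)w^{-2}dw$. Moreover, $w^{-2}\partial_{\rho_k}\psi=c_k(w-\rho_k)^{-2}$ and $w^{-2}\partial_{c_k}\psi=(w-\rho_k)^{-1}-w^{-1}$. So the derivative of $\mm_\nu(f)$ in a direction $\bd\in\cE_0$ is
\begin{equation}\label{eq:dm}
B_\bd(f)=\sum_kc_kh_kf_+'(\rho_k)+\sum_kn_kf_+(\rho_k).
\end{equation}
The form $V$ is positive definite on $\cP$ by (a), and
\[
\cI_q(\theta;\bd)=\frac\beta2\sup_{f\in\cP_q\setminus\{0\}}\frac{B_\bd(f)^2}{\|u_f\|^2}.
\]
This is nondecreasing in $q$. It is positive definite for $q\ge2L-1$ by Hermite interpolation. For $\bd\in\cE$ we have $B_\bd(f)=\langle Q_{\tau_\bd},u_f\rangle$, so $\cI_q(\theta;\bd)=\frac\beta2\|\Pi_qQ_{\tau_\bd}\|^2\uparrow\cI(\bd)$.

Conversely, suppose that $\cI_q(\theta;\bd)$ stays bounded. Then $\sum_kn_kf_+(\rho_k)=\langle v,u_f\rangle$ for some $v\in\cH$ and all $f\in\cP$. Let $\Phi(w)=\sum_kn_k\arg(w-\rho_k)$, with arguments in $[0,\pi]$. On the real axis, $\Phi=\pi\bar n_k$ on $(\rho_k,\rho_{k+1})$ and $\Phi=0$ outside $[\rho_1,\rho_L]$. Integrating by parts and collapsing the contour onto the real $z$-axis gives
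\[
\sum_kn_kf_+(\rho_k)=\frac1{2\pi\ii}\oint f(\psi)\sum_k\frac{n_k}{w-\rho_k}\,dw=\frac1\pi\int_\R\Phi(w(x))f'(x)\,dx .
\]
Comparing with \eqref{eq:green}, we get $\Phi\circ w=(v\circ w){\bf 1}_\cS$ almost everywhere.

Let $\rho_k$ and $\rho_{k+1}$ lie in different components of $D$. If their closures are disjoint, $\cS$ has a gap on which $\Phi\circ w=\pi\bar n_k$, so $\bar n_k=0$. If they touch at $\xi_0$, then $v\to\pi\bar n_k$ along $\gamma$ at $\xi_0$, while $\mathsf y(\xi)\le C|\xi-\xi_0|$. Then \eqref{eq:trace} forces $\bar n_k=0$. Hence $\bd\in\cE$.

It remains to let $\vartheta$ vary. For fixed $q$, the form $\cI_q$ is continuous in $\vartheta$. By monotonicity in $q$, the joint lower limit is at least $\sup_q\cI_q(\theta;\bd)$. For $\bd\in\cE$ and $\vartheta$ near $\theta$, $\cI_q(\vartheta;\bd)$ is at most the form \eqref{eq:info} computed at $\vartheta$. Part (b) then gives the matching upper limit. \hfill\IEEEQED

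\section{Proof of Lemma \ref{lem:grad}}\label{app:grad}
The function $\Psi$ is smooth and depends only on the singular values. The formula for $d\Psi$ is the chain rule, with $g_i=\partial\Psi/\partial s_i$. By invariance we may take $\bZ$ rectangular diagonal.

Each real coordinate of the noise has variance $\varsigma^2=\epsilon/(\beta M)$. In any orthonormal system of real coordinates, $\varsigma^{|\alpha|}\partial^\alpha\Psi(\bZ)$ is the expectation of $F$ times the Hermite polynomial of multi-index $\alpha$ in the normalized noise. Bessel's inequality gives
\begin{equation}\label{eq:bessel}
\sum_{\alpha\ne0}\frac{\varsigma^{2|\alpha|}}{\alpha!}\big(\partial^\alpha\Psi(\bZ)\big)^2\le\sigma^2 .
\end{equation}
In particular, $\sum_ig_i^2\le\sigma^2/\varsigma^2$.

Restrict $\Psi$ to real symmetric matrices in the upper left square block of order $N\wedge M$. Let ${\bf e}_{ij}=({\bf E}_{ij}+{\bf E}_{ji})/\sqrt2$, where the ${\bf E}_{ij}$ are the matrix units. Write $g[i_0,\dots,i_p]$ for the divided difference of the values $g_{i_l}$ at the nodes $s_{i_l}$. We claim that, for $p\ge1$ and distinct $i_0,\dots,i_p$,
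\begin{equation}\label{eq:cycle}
\partial_{{\bf e}_{i_0i_1}}\cdots\partial_{{\bf e}_{i_{p-1}i_p}}\partial_{{\bf e}_{i_pi_0}}\Psi(\bZ)=2^{(1-p)/2}g[i_0,\dots,i_p].
\end{equation}

To see this, let $\bZ_t=\diag(s_i)+\sum_{l=1}^pt_l{\bf e}_{i_{l-1}i_l}$. By orthogonal invariance, the gradient of the restricted function at $\bZ_t$ commutes with $\bZ_t$. For small $t$ the spectrum of $\bZ_t$ is simple. So on the block indexed by $i_0,\dots,i_p$, the gradient is $\pi_t(\bZ_t)$, where $\pi_t$ is an interpolation polynomial of degree at most $p$ depending continuously on $t$. The coefficient of $x^p$ in $\pi_0$ is $g[i_0,\dots,i_p]$. The block is tridiagonal, so the $(i_0,i_p)$ entry of $\bZ_t^k$ is $0$ for $k<p$ and $2^{-p/2}t_1\cdots t_p$ for $k=p$. Hence $\partial_{{\bf e}_{i_pi_0}}\Psi(\bZ_t)$ equals $2^{(1-p)/2}t_1\cdots t_p$ times the coefficient of $x^p$ in $\pi_t$. Dividing by $t_1\cdots t_p$ and letting $t\to0$ proves \eqref{eq:cycle}.

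For $p\ge2$, each cycle in \eqref{eq:cycle} arises from $2(p+1)$ ordered tuples and has $\alpha!=1$. For $p=1$, it arises from two tuples and has $\alpha!=2$. So \eqref{eq:bessel} gives, for all $p\ge0$,
\begin{equation}\label{eq:dd}
\sum_{i_0,\dots,i_p\ \mathrm{distinct}}g[i_0,\dots,i_p]^2\le(p+1)\,2^p\,(\beta M/\epsilon)^{p+1}\sigma^2 .
\end{equation}

Now take $p=\lceil2\log_2M\rceil$. Choose distinct indices $j_0,\dots,j_{p-1}$ uniformly at random among those with $s_j\in I$. Let $\varphi_I$ be the average of the Newton interpolation polynomial
\[
\sum_{k<p}g[j_0,\dots,j_k]\prod_{l<k}(x-s_{j_l}).
\]
For large $M$ and $k\le p$, there are at least $(\omega M/2)^k$ possible $k$-tuples. Put $C_0=(8/(\omega\epsilon))^{1/2}$, so that $C_0|I|\le1/2$. By \eqref{eq:dd} and the Cauchy--Schwarz inequality, the average of $|g[j_0,\dots,j_k]|$ is at most $\sqrt{k+1}\,C_0^{k+1}\sigma$. Therefore, on $I$,
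\[
|\varphi_I|\le C_0\sigma\sum_{k\ge0}\sqrt{k+1}\,2^{-k},\qquad|\varphi_I'|\le C_0^2\sigma\sum_{k\ge1}k\sqrt{k+1}\,2^{1-k}.
\]
The interpolation error at $s_i\in I$ is zero if $i$ is one of the $j_l$. Otherwise it equals $g[i,j_0,\dots,j_{p-1}]\prod_{l<p}(s_i-s_{j_l})$. By \eqref{eq:dd} again, its average modulus is at most
\[
(C_0|I|)^p\sqrt{(p+1)\beta M/\epsilon}\ \sigma\le C\sigma/M .
\]
This proves the lemma. \hfill\IEEEQED

\section{Proof of Lemma \ref{lem:score}}\label{app:score}
Fix a small $\epsilon>0$, and let $\tilde{\bf R}=\diag(r_j-\epsilon)$, $\dot{\bf R}=\diag(\dot r_j)$ and $\bZ=M^{-1/2}\tilde{\bf R}^{1/2}{\bf X}_N$. Then $M^{-1/2}{\bf Y}_N$ has the law of $\bZ+\sqrt{\epsilon/M}\,{\bf X}_N'$, with ${\bf X}_N'$ an independent copy of ${\bf X}_N$. By Proposition \ref{prop:dir}(b), $\tilde{\bf R}$ satisfies (B) for the measure $\nu$ translated by $-\epsilon$.

Until the last paragraph, $\cS$, $\mu$, $u_f$ and $Q_\tau$ refer to the translates of $\nu$ and $\tau$, and $G_f=\tr f(\bZ\bZ^H)$. Constants $C$ may depend on $\epsilon$, but not on the functions $F$ and $f$ below.

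\emph{1) Two identities.} Let $F$ be a bounded function of the sample eigenvalues with $\var F\le1$, and let $\Psi,\sigma$ be as in Lemma \ref{lem:grad}. Then $\var\,\Psi(\bZ)+\E\sigma^2(\bZ)\le1$. Differentiating $\E F=\E\Psi(\bZ)$ with respect to the parameter gives
\[
\E[F\ell_N]=\E\,d\Psi(\bZ)[\bB_1],\qquad\bB_1=\tfrac12\dot{\bf R}\tilde{\bf R}^{-1}\bZ .
\]
Fix $f\in\cP$. Let $\bZ'$ be an independent copy of $\bZ$, and $\bZ_u=u\bZ+\sqrt{1-u^2}\,\bZ'$. The Gaussian interpolation formula for covariances gives
\begin{equation}\label{eq:interp}
\cov(\Psi(\bZ),G_f)=\E\,d\Psi(\bZ)[\bB_2],\qquad\bB_2=\frac2{\beta M}\int_0^1\tilde{\bf R}\,f'(\bZ_u\bZ_u^H)\bZ_u\,du .
\end{equation}
The same formula holds with any $G_\phi$, $\phi\in\cP$, in place of $\Psi$.

Let $s_i,{\bf u}_i,{\bf v}_i$ be the singular values and vectors of $\bZ$, and put $b_i=\Re\,{\bf u}_i^H(\bB_1-\bB_2){\bf v}_i$. Then
\begin{equation}\label{eq:diff}
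\E[F\ell_N]-\cov(\Psi(\bZ),G_f)=\E\sum_ig_ib_i .
\end{equation}
The variable $M\|\bB_2\|$ has bounded moments of every order. Also ${\bf u}_i^H\bB_1{\bf v}_i=\frac12s_i{\bf u}_i^H\dot{\bf R}\tilde{\bf R}^{-1}{\bf u}_i$, and $\sum_j|\dot r_j|=O(1)$. So $\sum_i|b_i|$ has bounded moments. Since $\mu$ has no atom,
\begin{equation}\label{eq:small}
\lim_{\eta\downarrow0}\limsup_{M\to\infty}\E\Big(\sum_{s_i\le\eta}|b_i|\Big)^2=0 .
\end{equation}

\emph{2) A good event.} By \eqref{eq:mass} and compactness, $\sqrt\cS$ is covered by finitely many open intervals $I$ with $\mu(I)>64|I|^2/\epsilon$. Put $\omega_I=\mu(I)/2$. Choose Lipschitz functions $\chi_I$ supported in $I$ whose sum is $1$ on a neighborhood $U$ of $\sqrt\cS$, with $U\subset(-\infty,\bar s]$. Let $\mathcal A$ be the event that all the $s_i$ lie in $U$ and that each $I$ contains at least $\omega_IM$ of them. We claim that $\mathbb P(\mathcal A^c)\le e^{-M/C}$ for large $M$.

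By \cite[Theorem 1.1]{BS98}, almost surely no eigenvalue eventually lies in a compact interval of $(0,\infty)$ that has a neighborhood outside the support of the deterministic equivalent for all large $M$. Every compact interval in $(0,\infty)\setminus\cS$ has this property. Indeed, $w$ maps it into $\R\setminus\overline D$, at a positive distance from the spectrum of $\tilde{\bf R}$. There $\psi'>0$, and the finite-$M$ version of $\psi$ converges to $\psi$ with its derivative, so the support criterion of \cite{SC95} applies.

Comparison with ${\bf X}_N$ shows that, with probability tending to one, the $s_i$ are bounded above, and bounded away from $0$ if $c\ne1$. If $c=1$, then $0\in\cS$. Hence $\max_i\mathrm{dist}(s_i,\sqrt\cS)\to0$ in probability. Also $M^{-1}\sum_i\chi(s_i)\to\int\chi\,d\mu$ for every bounded Lipschitz function $\chi$. These statistics are $O(M^{-1/2})$-Lipschitz in ${\bf X}_N$, so Gaussian concentration proves the claim.

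On $\mathcal A^c$ we use the bound $|g_i|\le C\sqrt M\sigma$, and the contribution to \eqref{eq:diff} is $o(1)$. On $\mathcal A$, Lemma \ref{lem:grad} shows that $\sum_I\chi_I\varphi_I$ has supremum and Lipschitz constant at most $C\sigma$, and is within $C\sigma/M$ of $g_i$ at every $s_i$. Let $\mathcal B$ be the set of $1$-Lipschitz functions on $[0,\bar s]$ bounded by $1$. Since $\E\sigma^2\le1$, we obtain, uniformly in $F$,
\begin{equation}\label{eq:BL}
\Big|\E\sum_ig_ib_i\Big|\le C\Big(\E\Big[{\bf 1}_{\mathcal A}\sup_{\varphi\in\mathcal B}\Big|\sum_i\varphi(s_i)b_i\Big|^2\Big]\Big)^{1/2}+o(1).
\end{equation}

\emph{3) Polynomial test functions.} For $\phi\in\cP$ put $\pi_\phi(s)=2s\phi'(s^2)$. Then $\sum_i\pi_\phi(s_i)b_i=dG_\phi(\bZ)[\bB_1-\bB_2]$. By \eqref{eq:shift}, $dG_\phi[\bB_1]\to\langle u_\phi,Q_\tau\rangle$ in $L^2$. By \eqref{eq:interp}, $dG_\phi[\bB_2]$ has mean $\cov(G_\phi,G_f)\to\frac2\beta\langle u_\phi,u_f\rangle$. It is an average of normalized traces of polynomials in $\bZ,\bZ'$, their adjoints and $\tilde{\bf R}$. So its variance is $O(M^{-2})$ by the Poincar\'e inequality. Thus
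\begin{equation}\label{eq:poly}
\sum_i\pi_\phi(s_i)b_i\to\Big\langle u_\phi,\,Q_\tau-\frac2\beta u_f\Big\rangle\quad\text{in }L^2 .
\end{equation}
The Poincar\'e inequality also gives
\[
\frac2\beta\|u_\phi\|^2=\lim\var\,G_\phi\le C\int\pi_\phi^2\,d\mu .
\]

Let $\eta>0$. By the Arzel\`a--Ascoli and Weierstrass theorems, there are finitely many odd polynomials $\pi_\phi$, bounded by $2$ on $[0,\bar s]$, such that every $\varphi\in\mathcal B$ is within $\eta$ of one of them on $[\eta,\bar s]$. For these, $\|u_\phi\|\le C$ with $C$ independent of $\eta$. Insert them in \eqref{eq:BL}, use \eqref{eq:poly} and \eqref{eq:small}, and let $\eta\to0$. This yields
\[
\limsup_{M\to\infty}\sup_F\Big|\E\sum_ig_ib_i\Big|\le C\Big\|Q_\tau-\frac2\beta u_f\Big\| .
\]

\emph{4) Conclusion.} We have $|\cov(\Psi(\bZ),G_f)|\le(\var\,G_f)^{1/2}$. Taking the supremum over $F$ in \eqref{eq:diff} gives
\[
\limsup_{M\to\infty}(\E\ell_N^2)^{1/2}\le\sqrt{2/\beta}\,\|u_f\|+C\Big\|Q_\tau-\frac2\beta u_f\Big\| .
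\]
Since $Q_\tau\in\cH$, we may let $u_f\to\frac\beta2Q_\tau$. Hence $\limsup\E\ell_N^2\le\frac\beta2\|Q_\tau\|^2$, where the right side is computed for the translated measures. The left side does not depend on $\epsilon$. Letting $\epsilon\downarrow0$ and applying Proposition \ref{prop:dir}(b) proves the lemma. \hfill\IEEEQED

\end{document}
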